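\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{sectheorem}{Theorem}[section]
\newtheorem{seclemma}[sectheorem]{Lemma}
\newtheorem{secproposition}[sectheorem]{Proposition}
\newtheorem{secclaim}[sectheorem]{Claim}
\newtheorem{secfact}[sectheorem]{Fact}
\newtheorem{seccorollary}[sectheorem]{Corollary}
\newtheorem{secdefinition}[sectheorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
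\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Cor}{Cor}

\title{Extractors for Quadratic Varieties over $\F_2$ with Entropy Rate $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit extractors for sources that are uniform over the common zeros of any number of quadratic polynomials on $\F_2^n$. They work for min-entropy $(2/3+\eps)n$, output $\Omega(n)$ bits, and have error $2^{-\Omega(n)}$. Earlier methods stop at entropy rate $3/4$.

The extractors come from a new correlation bound. We give an explicit cubic polynomial whose correlation with every quadratic polynomial is at most $2^{-(1/3-o(1))n}$. To our knowledge, the best previous bound for an explicit function was $O(2^{-n/4})$, and the standard method of taking derivatives cannot prove a better one for any function. Our main tool is a \emph{multiplicativity lemma} for ranks of alternating forms, which lets a small gadget control an arbitrary quadratic polynomial on all $n$ variables. The construction extends to every fixed degree $d$, where it improves the exponent $n/2^d$ of the derivative method by a factor of $4/3$. We also show that $1/3$ is the exact limit of our method for quadratics.
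\end{abstract}

\section{Introduction}

A randomness extractor turns a sample from a defective random source into nearly uniform bits. Without a seed this is impossible for arbitrary sources, even when only one bit of entropy is missing. Seedless extraction therefore studies sources with structure, and a good extractor for a class of sources is often a lower bound against the model that defines the class.

\begin{definition}[Extractor]
Let $\mathcal{X}$ be a class of distributions on $\F_2^n$. A map $\Ext:\F_2^n\to\F_2^m$ is an extractor for $\mathcal{X}$ with error $\eta$ if, for each $\X\in\mathcal{X}$, the distribution $\Ext(\X)$ is within statistical distance $\eta$ of the uniform distribution $\U_m$. It is \emph{explicit} if it can be evaluated in deterministic time $\mathrm{poly}(n)$.
\end{definition}

\paragraph{Algebraic sources}
Low degree polynomials define two classes of sources. \emph{Polynomial sources} are images of polynomial maps, and Chattopadhyay, Goodman and Gurumukhani \cite{CGG24} gave the first extractors for them over $\F_2$ beyond degree one. \emph{Variety sources} are zero sets of polynomial maps, and they are our subject.

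\begin{definition}[Variety sources]
A degree $d$ variety is the set $V\subseteq\F_2^n$ of common zeros of a family of polynomials of degree at most $d$. If $V\neq\emptyset$, the uniform distribution on $V$ is a degree $d$ variety source. Its min-entropy is $\log|V|$, and its entropy rate is $(\log|V|)/n$.
\end{definition}

Interest in these sources comes largely from circuit complexity, where functions that are nonconstant on all large varieties give lower bounds for unrestricted circuits \cite{GK16,GKW21}. Lowering the entropy rate at which one can extract is posed as an open problem in \cite{CGG24}. It is wide open already for $d=2$.

The best known extractors over $\F_2$ come from correlation bounds. For $g:\F_2^n\to\F_2$, write
\[
\bias(g)=\Bigl|\E_z(-1)^{g(z)}\Bigr|,\qquad
\Cor_d(g)=\max_{\deg p\le d}\bias(g+p).
\]
If $\Cor_d(g)\le 2^{-\alpha n}$, then $g$ extracts a bit from degree $d$ varieties of any entropy rate above $1-\alpha$ (Lemma~\ref{lem:variety}). The same quantity measures the distance of $g$ from the Reed--Muller code of order $d$. This distance equals $2^{n-1}(1-\Cor_d(g))$, and in cryptography it is called the $d$-th order nonlinearity of $g$.

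\paragraph{Related work}
Dvir \cite{Dvi12} introduced extractors for varieties and constructed them over large fields. Over $\F_2$, Cohen and Tal \cite{CT15} and Remscrim \cite{Rem16} handled min-entropy $n-o(n)$. Li and Zuckerman \cite{LZ19} used correlation bounds to reach rate $1-\Omega_d(1)$, and \cite{GG26} cites this as the state of the art for $d=2$. Random polynomials of low degree do far better \cite{AGMR25,GGHNY24}, but they are not explicit. Explicit sumset extractors do not help, since by \cite{CGG24} they cannot be used as a black box on quadratic varieties at any constant rate below $1$.

For small $d$, the best explicit correlation bounds are proved by taking derivatives and applying the Cauchy--Schwarz inequality. This method goes back to Babai, Nisan and Szegedy \cite{BNS92}; see also \cite{VW08}. Carlet \cite{Car08} used it to prove $\Cor_d=O_d(2^{-n/2^d})$ for the trace of the inverse function. For $d=2$ this is $O(2^{-n/4})$, which yields an extractor for every rate above $3/4$. The later work on second order nonlinearity that we know of, such as \cite{KL12,GKLW23}, has the same exponent.

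A recent breakthrough of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{CHLLTV26} removes the exponential dependence on $d$. It is far stronger than the derivative method when $d$ is large. As far as we know, it does not improve the exponent for $d=2$.

\subsection{Our results}

Throughout the paper, let
\[
\alpha_d=\frac{1}{3\cdot 2^{d-2}}=\frac43\cdot 2^{-d}.
\]
Our main theorem lowers the entropy rate for quadratic varieties from $3/4$ to $2/3$.

\begin{theorem}[Explicit extractors for varieties, informal version of Theorem~\ref{thm:extractor}]\label{thm:intro-extractor}
For every $\eps>0$, there is an explicit extractor for degree $2$ variety sources with min-entropy at least $(2/3+\eps)n$. It outputs $\Omega(n)$ bits, each a cubic polynomial in the input, and has error $2^{-\Omega(n)}$. For each fixed $d\ge2$, there is a similar extractor for degree $d$ varieties with min-entropy at least $(1-\alpha_d+\eps)n$.
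\end{theorem}

Behind it is the following correlation bound.

\begin{theorem}[Correlation bound, informal version of Theorem~\ref{thm:correlation}]\label{thm:intro-correlation}
There is an explicit cubic polynomial $f:\F_2^n\to\F_2$ with
\[
\Cor_2(f)\le 2^{-(1/3-o(1))n}.
\]
For each fixed $d\ge2$, there is an explicit polynomial $f$ of degree $d+1$ with $\Cor_d(f)\le2^{-(\alpha_d-o(1))n}$.
\end{theorem}

Thus an explicit cubic has second order nonlinearity at least $2^{n-1}-2^{(2/3+o(1))n}$. It also requires adaptive decision trees with quadratic queries to have $2^{(1/3-o(1))n}$ leaves, even on average (Corollary~\ref{cor:trees}). This model was introduced in \cite{GG26} as a step toward dispersers for quadratic varieties, and was studied further in \cite{LZ26}.

Our function is a sum of small gadgets on disjoint blocks of variables. A quadratic polynomial can couple all of the blocks, so hardness of a gadget does not obviously accumulate. The next lemma identifies a form of hardness that does.

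\begin{lemma}[Multiplicativity, informal version of Lemma~\ref{lem:mult}]\label{lem:intro-mult}
For a random alternating form $\C$, let $\beta(\C)$ be the maximum of $\E\,2^{-\rank(A+\C)/2}$ over all fixed alternating forms $A$. Then $\beta$ of a direct sum of independent forms is at most the product of their values of $\beta$.
\end{lemma}

Finally, we locate the limits of the old method and of the new one.

\begin{theorem}[Limits of both methods, informal version of Propositions~\ref{prop:derivative} and~\ref{prop:slicing}]\label{thm:intro-limits}
The derivative method cannot prove $\Cor_d(f)<2^{-n/2^d}$ for any $f$. Our method, which bounds the bias separately on parallel affine subspaces where $f$ is quadratic, cannot prove $\Cor_2(f)<2^{-n/3}/\sqrt3$ for any $f$.
\end{theorem}

These results fall short of the main goals in the area. The known applications to circuit lower bounds need a much smaller entropy rate than $2/3$. Our exponent $\alpha_d$ decays exponentially in $d$, so it is an improvement only for small degrees. We also make no progress on extractors for polynomial sources of polylogarithmic degree, which \cite{CGG24} asks for.

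\paragraph{Organization}
Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelims} collects standard facts. Section~\ref{sec:construct} proves Lemma~\ref{lem:intro-mult} and Theorems~\ref{thm:intro-extractor} and~\ref{thm:intro-correlation}. Section~\ref{sec:impossibility} proves Theorem~\ref{thm:intro-limits}, and Section~\ref{sec:open} lists open problems.

\section{Overview of our techniques}\label{sec:overview}

We describe the case $d=2$. Higher degrees reduce to it by taking $d-2$ derivatives.

\subsection{Slicing}

A quadratic polynomial whose alternating form has rank $r$ has bias at most $2^{-r/2}$. The derivative method makes $f+p$ quadratic by differentiating it, and pays a square root for doing so. We make it quadratic by fixing variables.

Split the input as $(x,y)$ with $x\in\F_2^{2n/3}$ and $y\in\F_2^{n/3}$. Let $f(x,y)=Q_y(x)$, where each $Q_y$ is quadratic with alternating form $B_y$. Letting one part of the input select a function of the other part is an old idea, seen for instance in Andreev's function \cite{And87} and in the Maiorana--McFarland construction.

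Now let $p(x,y)$ be any quadratic polynomial. Fixing $y$ changes the linear and constant terms of $p$ in $x$, but not its quadratic terms. So there is a single form $A$, independent of $y$, such that
\begin{equation}\label{eq:overview}
\bias(f+p)\le \E_y 2^{-\rank(A+B_y)/2}.
\end{equation}
If $A+B_y$ has nearly full rank, the term for $y$ is about $2^{-n/3}$. One value of $y$ may have $A+B_y=0$, but it has probability only $2^{-n/3}$. It therefore suffices to find a family $\{B_y\}$ in which every $A$ is close in rank to very few members.

This asks for a rank metric code with exponentially many codewords and good list decoding almost up to full rank. A random code works. We cannot search for one, because even checking a candidate involves $2^{\Theta(n^2)}$ forms $A$.

\subsection{Multiplicativity}

We do not need good list decoding at every radius. We only need the average in \eqref{eq:overview} to be small, and this weaker property survives direct sums.

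Cut $x$ and $y$ into short blocks, and let $B_y$ be block diagonal, with its $j$-th block determined by $y_j$. Run Gaussian elimination on $A+B_y$ one block at a time. When we reach block $j$, the earlier steps have changed $A$ in a complicated way. However, the changed form depends only on $y_1,\dots,y_{j-1}$. The fresh value $y_j$ therefore meets a \emph{fixed} form on a single short block. A guarantee that holds for all forms on one block can thus be applied at every step, and the gains multiply. The elimination step itself is the classical Schur complement.

\subsection{Explicit construction}

It remains to find a good family on one block of $b$ variables. A random linear family works, by the argument of Zyablov and Pinsker \cite{ZP81} for list decoding random linear codes; see \cite{Din15} for the rank metric. Since $b$ is tiny, we can find such a family by exhaustive search. Searching on short blocks is also used in \cite{CGG24}, and summing gadgets over disjoint blocks is used in \cite{VW08,LZ19}.

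Because the family is linear in $y_j$, the function $f$ is cubic. Linearity also gives many output bits. Multiplying $y_j$ by a nonzero field element only permutes the family. We take these multipliers from an error correcting code, so that every parity of the output bits involves almost all of the blocks.

\subsection{Impossibility results}

Both limits come from Parseval's identity and its relatives. The derivative method ends by bounding a largest Fourier coefficient, which is never below $2^{-n/2}$, and then takes $d-1$ square roots. In our method, slices of codimension $k$ cost $2^{-k}$ for the one slice that $p$ can match. They also cost about $2^{-(n-k)/2}$ for a typical slice. These two costs balance at $k=n/3$.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base $2$. Polynomials over $\F_2$ are multilinear, and we identify them with the functions they compute. Unless stated otherwise, expectations are over uniform distributions.

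\subsection{Derivatives and alternating forms}

The derivative of $g:\F_2^N\to\F_2$ in direction $h$ is $D_hg(x)=g(x+h)+g(x)$. Taking a derivative lowers the degree. If $g$ has degree at most $d$, then
\[
\widetilde g(h_1,\dots,h_d)=D_{h_1}\cdots D_{h_d}\,g
\]
does not depend on $x$. It is linear in each $h_i$, and it is \emph{alternating}, meaning that it vanishes when two arguments are equal. Its value on $d$ distinct standard basis vectors is the coefficient in $g$ of the corresponding monomial. Hence $\widetilde g$ depends only on the degree $d$ part of $g$. Moreover, $g\mapsto\widetilde g$ is a linear bijection from homogeneous polynomials of degree $d$ to alternating $d$-linear forms. Such a form is specified by its values on the $d$-element subsets of any fixed basis, and these values can be chosen freely.

An \emph{alternating form}, without further qualification, is an alternating bilinear form $M$ on a vector space $V$. It is symmetric. Its \emph{radical} is $\{u: M(u,v)=0\text{ for all }v\}$. We write $\corank M$ for the dimension of the radical, and $\rank M=\dim V-\corank M$. Restricting $M$ to a subspace cannot increase its rank, and the restriction to any complement of the radical is nondegenerate. For forms $C_1$ on $V_1$ and $C_2$ on $V_2$, the form $C_1\oplus C_2$ on $V_1\oplus V_2$ sends $(u_1+u_2,v_1+v_2)$ to $C_1(u_1,v_1)+C_2(u_2,v_2)$.

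\begin{secfact}\label{fact:cs}
For every $g:\F_2^N\to\F_2$ and $j\ge0$,
\[
\bias(g)^{2^j}\le\E_{h_1,\dots,h_j}\bias(D_{h_1}\cdots D_{h_j}g).
\]
\end{secfact}

\begin{proof}
We have $\bias(g)^2=\E_h\E_x(-1)^{D_hg(x)}\le\E_h\bias(D_hg)$. Repeat this step, using Jensen's inequality.
\end{proof}

\begin{secfact}\label{fact:gauss}
If $q:\F_2^N\to\F_2$ has degree at most $2$ and alternating form $\widetilde q$, then $\bias(q)\le2^{-\rank(\widetilde q)/2}$.
\end{secfact}

\begin{proof}
The function $D_hq$ is affine with linear part $\widetilde q(h,\cdot)$. Its bias is therefore zero unless $h$ lies in the radical, which happens with probability $2^{-\rank\widetilde q}$. Apply Fact~\ref{fact:cs} with $j=1$.
\end{proof}

\subsection{Extractors}

The following standard lemma passes from correlation bounds to varieties; see \cite{Dvi12,LZ19}.

\begin{seclemma}\label{lem:variety}
For every $g:\F_2^n\to\F_2$ and every degree $d$ variety $V\subseteq\F_2^n$,
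\[
\Bigl|\sum_{z\in V}(-1)^{g(z)}\Bigr|\le 2^n\Cor_d(g).
\]
\end{seclemma}

\begin{proof}
Let $L$ be the linear span of the polynomials defining $V$. The average $\E_{p\in L}(-1)^{p(z)}$ is $1$ for $z\in V$ and $0$ otherwise. So the sum equals $2^n\E_{p\in L}\E_z(-1)^{g(z)+p(z)}$.
\end{proof}

To output many bits, we use two well known results.

\begin{seclemma}[Vazirani's XOR lemma, see \cite{Gol95}]\label{lem:xor}
Let $\mathbf{Z}$ be a distribution on $\F_2^m$ with $|\E(-1)^{\langle a,\mathbf{Z}\rangle}|\le\eta$ for every nonzero $a\in\F_2^m$. Then $\mathbf{Z}$ is within statistical distance $2^{m/2}\eta$ of $\U_m$.
\end{seclemma}

\begin{seclemma}[Concatenated codes \cite{Zya71}]\label{lem:code}
Fix $k\ge1$ and $\delta>2^{-k}$. There is $\rho>0$ such that the following holds for all large $K$. In time $\mathrm{poly}(K)$, one can construct an $\F_2$-linear map $\Enc:\F_2^{\lfloor\rho K\rfloor}\to(\F_{2^k})^K$ such that $\Enc(a)$ has at least $(1-\delta)K$ nonzero coordinates for every $a\ne0$.
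\end{seclemma}

\section{Constructing extractors}\label{sec:construct}

We first prove the multiplicativity lemma. We then show that a good gadget exists, and finally assemble the gadgets into an extractor.

\subsection{Multiplicativity}

\begin{secdefinition}
For a random alternating form $\C$ on a space $V$, define
\[
\beta(\C)=\max_A\ \E_{\C}\,2^{-\rank(A+\C)/2},
\]
where $A$ ranges over all alternating forms on $V$. Note that $\beta(\C)\le1$.
\end{secdefinition}

\begin{seclemma}[Multiplicativity]\label{lem:mult}
Let $\C_1,\dots,\C_K$ be independent random alternating forms on spaces $V_1,\dots,V_K$. Then
\[
\beta(\C_1\oplus\cdots\oplus\C_K)\le\prod_{j=1}^K\beta(\C_j).
\]
\end{seclemma}

The proof rests on one step of block elimination. The important point is that the new form $A'$ is chosen before $C_2$.

\begin{secclaim}\label{cl:schur}
Let $A$ be an alternating form on $V_1\oplus V_2$, and let $C_1$ be an alternating form on $V_1$. There is an alternating form $A'$ on $V_2$ such that, for every alternating form $C_2$ on $V_2$,
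\[
\rank\bigl(A+(C_1\oplus C_2)\bigr)\ge\rank\bigl(A|_{V_1}+C_1\bigr)+\rank(A'+C_2).
\]
\end{secclaim}

\begin{proof}
Let $M_1=A|_{V_1}+C_1$, and let $W\subseteq V_1$ be a complement of its radical. Then $M_1$ is nondegenerate on $W$, and $\dim W=\rank M_1$. So for each $u\in V_2$, there is a unique $\pi(u)\in W$ with
\[
M_1(\pi(u),w)=A(u,w)\qquad\text{for all }w\in W.
\]
The map $\pi$ is linear. Define $A'(u,v)=A(u,v)+A(\pi(u),v)$ for $u,v\in V_2$. None of these choices involves $C_2$.

Now fix $C_2$, and write $M=A+(C_1\oplus C_2)$. For $u\in V_2$ and $w\in W$,
\[
M(u+\pi(u),w)=A(u,w)+M_1(\pi(u),w)=0.
\]
Thus the subspace $W'=\{u+\pi(u):u\in V_2\}$ is orthogonal to $W$ under $M$. Also $W\cap W'=\{0\}$. Since $\pi(v)\in W$, for $u,v\in V_2$ we get
\[
M\bigl(u+\pi(u),\,v+\pi(v)\bigr)=M(u+\pi(u),v)=A'(u,v)+C_2(u,v).
\]
This identity shows that $A'$ is alternating, and that $M|_{W'}$ has the same rank as $A'+C_2$. Hence the restriction of $M$ to $W\oplus W'$ has rank $\rank M_1+\rank(A'+C_2)$. The rank of $M$ is at least this large.
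\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mult}]
By induction, it suffices to treat $K=2$. Fix $A$. For each value $C_1$ of $\C_1$, let $A'(C_1)$ be the form given by Claim~\ref{cl:schur}. By independence,
\begin{align*}
\E\,2^{-\rank(A+(\C_1\oplus\C_2))/2}
&\le\E_{\C_1}\Bigl[2^{-\rank(A|_{V_1}+\C_1)/2}\cdot\E_{\C_2}2^{-\rank(A'(\C_1)+\C_2)/2}\Bigr]\\
&\le\beta(\C_1)\,\beta(\C_2).\qedhere
\end{align*}
\end{proof}

\subsection{Existential results}

Fix $d\ge2$. For an even integer $b$, set
\[
k=b/2,\qquad t=\lceil2b^{2/3}\rceil.
\]
A \emph{gadget} is a linear map $y\mapsto T_y$ from $\F_2^k$ to the homogeneous polynomials of degree $d$ on $\F_2^b$. Given a tuple $h=(h_1,\dots,h_{d-2})$ of vectors in $\F_2^b$, we define the alternating form
\[
B_{y,h}(u,v)=\widetilde{T_y}(h_1,\dots,h_{d-2},u,v).
\]
When $d=2$ the tuple $h$ is empty, and we regard it as linearly independent.

\begin{seclemma}[Good gadgets exist]\label{lem:gadget}
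For every sufficiently large even $b$, there is a gadget with the following property. For every linearly independent tuple $h$ and uniformly random $\mathbf{y}\in\F_2^k$,
\[
\beta(B_{\mathbf{y},h})\le2^{\,t+1-b/2}.
\]
Such a gadget can be found in time $2^{O(b^{d+1})}$.
\end{seclemma}

We first bound the chance that a random form has a large radical.

\begin{secclaim}\label{cl:corank}
A uniformly random alternating form on a space of dimension $r$ has corank at least $t$ with probability at most $4\cdot2^{-\binom t2}$.
\end{secclaim}

\begin{proof}
We may assume $t\le r$. There are at most $4\cdot2^{t(r-t)}$ subspaces of dimension $t$. Each of them lies in the radical with probability
\[
2^{-\binom r2+\binom{r-t}2}=2^{-t(r-t)-\binom t2}.
\]
The claim follows by a union bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Choose the linear map $y\mapsto T_y$ uniformly at random. Call $y$ \emph{bad} for a pair $(A,h)$ if $\corank(A+B_{y,h})\ge t+d$. We show that, with positive probability, there are fewer than $2^t$ bad $y$ for every alternating form $A$ and every linearly independent $h$.

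Fix $A$ and $h$. Extend $h$ to a basis of $\F_2^b$, and let $G$ be the span of the $b-d+2$ new basis vectors. Fix also linearly independent vectors $y_1,\dots,y_t\in\F_2^k$. The polynomials $T_{y_1},\dots,T_{y_t}$ are independent and uniform. So the values of the forms $\widetilde{T_{y_i}}$ on the $d$-element subsets of our basis are independent uniform bits. It follows that the restrictions $(A+B_{y_i,h})|_G$ are independent and uniform alternating forms on $G$.

If $y_i$ is bad, then
\[
\corank\bigl((A+B_{y_i,h})|_G\bigr)\ge\dim G-\rank(A+B_{y_i,h})\ge(b-d+2)-(b-t-d)\ge t.
\]
By Claim~\ref{cl:corank}, all of $y_1,\dots,y_t$ are bad with probability at most $2^{2t-t\binom t2}$.

Any set of at least $2^t$ vectors contains $t$ linearly independent ones. There are at most $2^{b^2/2}$ choices of $A$, at most $2^{bd}$ choices of $h$, and at most $2^{kt}$ choices of $y_1,\dots,y_t$. Hence the probability that some pair $(A,h)$ has $2^t$ or more bad $y$ is at most
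\[
2^{\,b^2/2+bd+kt+2t-t\binom t2}=2^{-(7/2-o(1))b^2}<1.
\]

Fix a gadget for which this does not happen, and assume $b$ is large enough that $t\ge d$. If $y$ is not bad, then $2^{-\rank(A+B_{y,h})/2}\le2^{-(b-t-d)/2}\le2^{t-b/2}$. The bad $y$ have total probability at most $2^{t-k}=2^{t-b/2}$, and each has $2^{-\rank(A+B_{y,h})/2}\le1$. Adding the two contributions gives the bound on $\beta$.

Finally, there are $2^{k\binom bd}$ gadgets. Each can be tested in time $2^{O(b^2)}$ by enumerating $A$, $h$ and $y$. Exhaustive search therefore has the stated running time.
\end{proof}

\subsection{Explicit construction}

Fix a gadget as in Lemma~\ref{lem:gadget}, and identify $\F_2^k$ with the field $\F_{2^k}$ by an $\F_2$-linear bijection. The input consists of $K$ blocks $(x_j,y_j)\in\F_2^b\times\F_2^k$, so it has $3bK/2$ bits. For $c=(c_1,\dots,c_K)\in(\F_{2^k})^K$, define
\begin{equation}\label{eq:function}
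f_c(x,y)=\sum_{j=1}^KT_{c_jy_j}(x_j).
\end{equation}
This polynomial has degree at most $d+1$, and the map $c\mapsto f_c$ is $\F_2$-linear. Both of our theorems follow from the next lemma.

\begin{seclemma}\label{lem:main}
If $c$ has $w$ nonzero coordinates, then
\[
\Cor_d(f_c)\le2^{-(b/2-t-2)\,w/2^{d-2}}.
\]
\end{seclemma}

\begin{proof}
Let $p(x,y)$ have degree at most $d$. Let $p_0(x)$ be the sum of those monomials of $p$ that have degree exactly $d$ and contain no variable from $y$. For each fixed $y$, consider
\[
g_y(x)=f_c(x,y)+p(x,y).
\]
This polynomial has degree at most $d$ in $x$. Every monomial of $p$ outside $p_0$ has degree less than $d$ in $x$. So the degree $d$ part of $g_y$ is $p_0(x)+\sum_jT_{c_jy_j}(x_j)$.

Let $h=(h_1,\dots,h_{d-2})$ be a tuple of directions in $(\F_2^b)^K$, and write $D_h$ for $D_{h_1}\cdots D_{h_{d-2}}$. Let $h^{(j)}$ be the tuple formed by the $j$-th blocks of these directions. Then $D_hg_y$ has degree at most $2$, and its alternating form is
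\[
M_{y,h}=A_h+\bigl(B_{c_1y_1,\,h^{(1)}}\oplus\cdots\oplus B_{c_Ky_K,\,h^{(K)}}\bigr),
\qquad\text{where } A_h=\widetilde{p_0}(h_1,\dots,h_{d-2},\cdot,\cdot).
\]
The form $A_h$ does not depend on $y$. By the triangle inequality, Jensen's inequality, and Facts~\ref{fact:cs} and~\ref{fact:gauss},
\begin{equation}\label{eq:chain}
\bias(f_c+p)^{2^{d-2}}\le\E_y\bias(g_y)^{2^{d-2}}\le\E_y\E_h\bias(D_hg_y)\le\E_h\E_y2^{-\rank(M_{y,h})/2}.
\end{equation}

Fix $h$. As $y$ varies, the $K$ summands of the direct sum are independent. So Lemma~\ref{lem:mult} gives
\[
\E_y2^{-\rank(M_{y,h})/2}\le\prod_{j=1}^K\beta_j(h^{(j)}),
\qquad\text{where }\beta_j(h^{(j)})=\beta\bigl(B_{c_j\mathbf{y}_j,\,h^{(j)}}\bigr).
\]
The tuples $h^{(j)}$ are independent of each other. The right side of \eqref{eq:chain} is therefore at most $\prod_j\E\beta_j(h^{(j)})$.

If $c_j=0$, we bound the $j$-th factor by $1$. If $c_j\ne0$, then $c_j\mathbf{y}_j$ is uniform, so Lemma~\ref{lem:gadget} applies whenever $h^{(j)}$ is linearly independent. The tuple $h^{(j)}$ is dependent with probability at most $2^{d-2-b}$. Thus
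\[
\E\beta_j(h^{(j)})\le2^{\,t+1-b/2}+2^{\,d-2-b}\le2^{\,t+2-b/2}.
\]
Multiplying over the $w$ nonzero coordinates and taking the $2^{d-2}$-th root proves the lemma.
\end{proof}

For a general input length $n$, we take $K=\lfloor2n/(3b)\rfloor$ and ignore the remaining input bits. Fixing those bits does not raise the degree of $p$, so Lemma~\ref{lem:main} still holds. With this choice,
\begin{equation}\label{eq:count}
bK/2\ge n/3-b/2.
\end{equation}

\begin{sectheorem}\label{thm:correlation}
Fix $d\ge2$. For all sufficiently large $n$, one can construct in time $\mathrm{poly}(n)$ a polynomial $f:\F_2^n\to\F_2$ of degree at most $d+1$ such that
\[
\Cor_d(f)\le2^{-(\alpha_d-\gamma)n},\qquad\text{where }\gamma=O\bigl((\log n)^{-1/(3d+3)}\bigr).
\]
\end{sectheorem}

\begin{proof}
Let $b$ be the largest even integer with $b^{d+1}\le\log n$. By Lemma~\ref{lem:gadget}, a good gadget can be found in time $\mathrm{poly}(n)$. Take $f=f_c$ with $c=(1,\dots,1)$. Since $t=O(b^{2/3})$, Lemma~\ref{lem:main} and \eqref{eq:count} give
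\[
-\log\Cor_d(f)\ge\bigl(1-O(b^{-1/3})\bigr)\cdot\frac{n/3-b/2}{2^{d-2}}\ge\bigl(\alpha_d-O(b^{-1/3})\bigr)n.\qedhere
\]
\end{proof}

\begin{sectheorem}\label{thm:extractor}
Fix $d\ge2$ and $0<\eps<\alpha_d$. For all sufficiently large $n$, there is an explicit map $\Ext:\F_2^n\to\F_2^m$ with $m=\Omega_{d,\eps}(n)$ that is an extractor with error $2^{-\eps n/4}$ for degree $d$ variety sources of min-entropy at least $(1-\alpha_d+\eps)n$. Each output bit is a polynomial of degree at most $d+1$.
\end{sectheorem}

\begin{proof}
Set $\delta=\eps/8$. Choose an even constant $b$ large enough that Lemma~\ref{lem:gadget} holds, $2^{-k}<\delta$, and $t+2\le\delta b/2$. Let $\Enc$ be the code from Lemma~\ref{lem:code}, restricted to its first
\[
m=\min\{\lfloor\rho K\rfloor,\lfloor\eps n/2\rfloor\}
\]
message bits. With $e_1,\dots,e_m$ the standard basis of $\F_2^m$, define
\[
\Ext(z)=\bigl(f_{\Enc(e_1)}(z),\dots,f_{\Enc(e_m)}(z)\bigr).
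\]

Let $a\in\F_2^m$ be nonzero. By linearity, $\langle a,\Ext\rangle=f_{\Enc(a)}$, and $\Enc(a)$ has at least $(1-\delta)K$ nonzero coordinates. Lemma~\ref{lem:main} and \eqref{eq:count} give, for large $n$,
\[
-\log\Cor_d(\langle a,\Ext\rangle)\ge(1-\delta)^2\cdot\frac{n/3-b/2}{2^{d-2}}\ge(\alpha_d-\eps/2)n.
\]
Now let $V$ be a degree $d$ variety with $|V|\ge2^{(1-\alpha_d+\eps)n}$. By Lemma~\ref{lem:variety},
\[
\Bigl|\E_{z\in V}(-1)^{\langle a,\Ext(z)\rangle}\Bigr|\le\frac{2^n}{|V|}\cdot2^{-(\alpha_d-\eps/2)n}\le2^{-\eps n/2}.
\]
By Lemma~\ref{lem:xor}, the error is at most $2^{m/2-\eps n/2}\le2^{-\eps n/4}$.
\end{proof}

We close the section with the consequence for decision trees. A \emph{degree $d$ decision tree} adaptively queries polynomials of degree at most $d$ and outputs a bit at each leaf. The passage from correlation bounds to such trees is standard, and it also appears in \cite{LZ26}.

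\begin{seccorollary}\label{cor:trees}
Let $f$ be the polynomial from Theorem~\ref{thm:correlation}. Every degree $d$ decision tree $\mathcal{T}$ with $S$ leaves satisfies
\[
\Pr_z[\mathcal{T}(z)=f(z)]\le\frac12+S\cdot2^{-(\alpha_d-o(1))n}.
\]
\end{seccorollary}

\begin{proof}
The inputs that reach a given leaf form a degree $d$ variety on which $\mathcal{T}$ is constant. Summing Lemma~\ref{lem:variety} over the leaves gives $\bias(f+\mathcal{T})\le S\cdot\Cor_d(f)$.
\end{proof}

\section{Impossibility results}\label{sec:impossibility}

We now define the quantities bounded by the two methods, and show that neither can be made smaller.

\subsection{Derivatives cannot pass the exponent $2^{-d}$}

The derivative method differentiates until the competing polynomial is affine, and then bounds Fourier coefficients. Write $D_h=D_{h_1}\cdots D_{h_{d-1}}$, and define
\[
\Delta_d(f)=\Bigl(\E_{h_1,\dots,h_{d-1}}\Cor_1(D_hf)\Bigr)^{1/2^{d-1}}.
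\]
Fact~\ref{fact:cs} shows that $\Cor_d(f)\le\Delta_d(f)$. The following limitation is folklore.

\begin{secproposition}\label{prop:derivative}
Every $f:\F_2^n\to\F_2$ has $\Delta_d(f)\ge2^{-n/2^d}$. The Gowers $U^{d+1}$ norm of $(-1)^f$ is at least $\Delta_d(f)$, so the same lower bound applies to it.
\end{secproposition}

\begin{proof}
The squares of the $2^n$ Fourier coefficients of $(-1)^{D_hf}$ sum to $1$. Hence $\Cor_1(D_hf)\ge2^{-n/2}$ for every $h$, which gives the first statement.

The $2^{d+1}$-th power of the Gowers norm is the average, over $h$, of the sum of the fourth powers of these coefficients. This is at least $\E_h\Cor_1(D_hf)^4$, which by Jensen's inequality is at least $\Delta_d(f)^{2^{d+1}}$.
\end{proof}

\subsection{Slicing cannot pass the exponent $1/3$}

Let $W\subseteq\F_2^n$ be a linear subspace, and let $U$ be a uniformly random coset of $W$. Define
\[
\Gamma_W(f)=\max_{\deg p\le2}\ \E_U\,\bias\bigl((f+p)|_U\bigr).
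\]
Then $\Cor_2(f)\le\Gamma_W(f)$. For $d=2$, the proof of Lemma~\ref{lem:main} bounds exactly this quantity, with $W=\{y=0\}$.

\begin{secproposition}\label{prop:slicing}
Let $W$ have codimension $r$, and suppose that $f$ has degree at most $2$ on some coset of $W$. Then:
\begin{enumerate}
\item $f$ is constant on a degree $2$ variety of size at least $2^{n-r-1}$.
\item $\Gamma_W(f)\ge2^{-n/3}/\sqrt3$.
\end{enumerate}
\end{secproposition}

\begin{proof}
Let $U_0$ be such a coset, and let $p_0$ be a polynomial of degree at most $2$ that agrees with $f$ on $U_0$. The sets $U_0\cap\{p_0=0\}$ and $U_0\cap\{p_0=1\}$ are degree $2$ varieties, and $f$ is constant on each. The larger of them proves the first item.

For the second item, taking $p=p_0$ gives $\Gamma_W(f)\ge2^{-r}$. This suffices when $r\le n/3$.

Suppose instead that $r>n/3$, and choose $p$ uniformly among the polynomials of degree at most $2$. Its values are $4$-wise independent, since the dual of the second order Reed--Muller code has no nonzero word of weight less than $8$. Fix a coset $U$, and put $Z=\E_{z\in U}(-1)^{f(z)+p(z)}$. Then
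\[
\E Z^2=\frac1{|U|}\qquad\text{and}\qquad\E Z^4\le\frac3{|U|^2}.
\]
By H\"older's inequality,
\[
\E|Z|\ge\frac{(\E Z^2)^{3/2}}{(\E Z^4)^{1/2}}\ge\frac{2^{-(n-r)/2}}{\sqrt3}\ge\frac{2^{-n/3}}{\sqrt3}.
\]
Averaging over $U$ shows that some $p$ attains this bound.
\end{proof}

In particular, our analysis is tight for $d=2$. Every polynomial $f_c$ in \eqref{eq:function} vanishes on the subspace $\{y=0\}$, which has dimension at least $2n/3$. So the extractor of Theorem~\ref{thm:extractor} fails at entropy rate $2/3$.

\section{Open problems}\label{sec:open}

\begin{enumerate}
\item Find an explicit function with $\Cor_2(f)\le2^{-(1/2-\eps)n}$ for every $\eps>0$. This would be optimal, and it would give extractors for quadratic varieties at every rate above $1/2$. By Proposition~\ref{prop:slicing}, a proof based on slicing must find cancellation \emph{between} the slices.

\item Construct a disperser for quadratic varieties at some entropy rate below $1/2$. Parseval's identity gives $\Cor_2(f)\ge2^{-n/2}$ for every $f$, so Lemma~\ref{lem:variety} cannot reach this range.

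\item Prove an analogue of Lemma~\ref{lem:mult} for polynomials of degree $d\ge3$ that does not pass through derivatives. An exponent independent of $d$ would give extractors for varieties of every constant degree at one fixed entropy rate below $1$.
\end{enumerate}

\end{document}
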